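\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hn}{\mathcal{H}^n}
\newcommand{\dt}{\frac{dt}{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\title[Center of mass in Banach spaces]{The center of mass square function and rectifiability in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

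\begin{abstract}
For a measure $\mu$ on a Banach space $X$, let $C_\mu(x,t)=t^{-n-1}\int_{B(x,t)}(x-y)\,d\mu(y)$. Villa proved that in Euclidean space $\int_0^\infty|C_\mu(x,t)|^2\dt$ is finite almost everywhere when $\mu$ is $n$-rectifiable, with a Carleson estimate when $\mu$ is uniformly rectifiable. We show that each of these statements holds in $X$ with exponent $q$ if and only if $X$ has martingale cotype $q$. The estimates are independent of the dimension of $X$ and hold for all odd Lipschitz kernels. The converse implications hold in every Banach space, for Ahlfors regular measures and for measures of positive and finite lower and upper density respectively. In Hilbert space, with $q=2$, no lower density is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A measure $\mu$ is \emph{$n$-rectifiable} if $\mu\ll\hn$ and countably many Lipschitz images of $\R^n$ carry all of its mass. It is \emph{$M$-regular} if $M^{-1}r^n\le\mu(B(x,r))\le Mr^n$ for all $x\in\spt\mu$ and $r>0$. A regular measure is \emph{uniformly rectifiable} (UR), in the sense of David and Semmes \cite{DS1,DS2}, if in each such ball a fixed proportion of the mass lies on the image of $B^n(0,r)\subset\R^n$ under a Lipschitz map of bounded constant.

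In Euclidean space these properties can be read off from square functions, much as Dorronsoro's theorem \cite{Do} recognises Sobolev functions by their deviation from affine maps. One may use the $\beta$ numbers of Jones \cite{Jo,DS1}, or differences of densities \cite{CGLT,TT}. This paper is about the coefficient
\[
C_\mu(x,t):=\frac1{t^n}\int_{B(x,t)}\frac{x-y}{t}\,d\mu(y),\qquad
S_q\mu(x):=\Big(\int_0^\infty\|C_\mu(x,t)\|^q\,\dt\Big)^{1/q},
\]
which records the displacement between the center of a ball and its center of mass. Measures for which it vanishes on the support were studied by Mattila \cite{Ma} and by Mattila and Preiss \cite{MP}, in connection with principal values. We write $\theta_*$ and $\theta^*$ for the lower and upper limits of $r^{-n}\mu(B(x,r))$ as $r\to0$. We say that $\mu$ satisfies the \emph{$q$-Carleson condition} if
\begin{equation}\label{e:carl}
\int_{B(z,R)}\int_0^R\|C_\mu(x,t)\|^q\,\dt\,d\mu(x)\lesssim R^n\qquad\text{for }z\in\spt\mu,\ R>0 .
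\end{equation}

Mayboroda and Volberg \cite{MV} proved that a finite measure on $\R^d$ with $0<\theta^*<\infty$ and $S_2\mu<\infty$ almost everywhere is $n$-rectifiable. Jaye, Nazarov and Tolsa \cite{JNT} gave another proof, and their work also shows that regular measures satisfying the $2$-Carleson condition are UR. The opposite direction is due to Villa.

\begin{theorem}[\cite{Vi}]\label{t:villa}
Let $\mu$ be a measure on Euclidean $\R^d$. If $\mu$ is finite and $n$-rectifiable, then $S_2\mu<\infty$ $\mu$-almost everywhere. If $\mu$ is UR, it satisfies the $2$-Carleson condition.
\end{theorem}

For $n=1$ and $d=2$, Villa also allows the kernel $|z|\Omega(z/|z|)$ in place of $z$, where $\Omega$ is an odd $C^2$ map of the circle with bi-Lipschitz constant close to $1$. His proof uses wavelets and a circular projection. It is tied to round balls, and its constants depend on $d$.

The definition of $C_\mu$ needs only a norm and a linear structure. We determine exactly in which Banach spaces, and with which exponents, Theorem \ref{t:villa} is true. For a map $K$ from $X$ to another Banach space, let $C^K_\mu$ and $S^K_q\mu$ be defined as above with $K(x-y)$ in place of $x-y$.

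\begin{theorem}\label{t:A}
Let $X$ be a Banach space, $n\ge1$ and $2\le q<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has martingale cotype $q$.
\item[(b)] Every finite $n$-rectifiable measure $\mu$ on $X$ has $S_q\mu<\infty$ $\mu$-almost everywhere.
\item[(c)] Every UR measure on $X$ satisfies the $q$-Carleson condition.
\end{enumerate}
In this case {\rm(b)} and {\rm(c)} also hold for $C^K_\mu$, for every odd $1$-Lipschitz map $K$ from $X$ to any Banach space. The constant in \eqref{e:carl} depends only on $n$, $q$, the martingale cotype constant of $X$ and the UR constants of $\mu$.
\end{theorem}

Already in $\R^d$ this improves Theorem \ref{t:villa} in three ways. The Carleson constant does not depend on $d$. Euclidean balls may be replaced by those of any norm, with a constant that then depends on the norm. Finally, $\Omega$ may be any odd Lipschitz map, in every dimension and codimension.

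The converse needs no assumption on the space.

\begin{theorem}\label{t:B}
Let $X$ be any Banach space and $1\le q<\infty$.
\begin{enumerate}
\item A regular measure on $X$ which satisfies the $q$-Carleson condition is UR.
\item If $\mu$ is finite, and $0<\theta_*\le\theta^*<\infty$ and $S_q\mu<\infty$ $\mu$-almost everywhere, then $\mu$ is $n$-rectifiable.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $2\le q<\infty$. Each of the following statements is true in $X$ if and only if $X$ has martingale cotype $q$.
\begin{enumerate}
\item A regular measure is UR exactly when it satisfies the $q$-Carleson condition.
\item A finite measure with $0<\theta_*\le\theta^*<\infty$ almost everywhere is $n$-rectifiable exactly when $S_q\mu<\infty$ almost everywhere.
\end{enumerate}
\end{corollary}

For example, in $L^p[0,1]$ with $1<p<\infty$ these statements hold precisely for $q\ge\max(2,p)$. In $L^1[0,1]$ they hold for no $q$. In Hilbert space the full Euclidean characterisation survives.

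\begin{theorem}\label{t:C}
Let $\mu$ be a finite measure on a Hilbert space with $0<\theta^*<\infty$ $\mu$-almost everywhere. Then $\mu$ is $n$-rectifiable if and only if $S_2\mu<\infty$ $\mu$-almost everywhere.
\end{theorem}

\begin{remark}
No exponent $q<2$ is possible in Theorem \ref{t:A} when $\dim X>n$ (Remark \ref{r:small}). For $q>2$, the lower density in Theorem \ref{t:B}(2) cannot be dropped, even in the Euclidean plane (Proposition \ref{p:density}). We do not know whether it can be dropped when $q=2$ and the norm is not Hilbertian. We also prove no converse for general $K$; for a planar one, see \cite{Vi}.
\end{remark}

\begin{remark}
In $\R^d$, closely related estimates for sharp truncations of smooth odd kernels are in the work of Mas and Tolsa on variation operators \cite{MT}. Principal values truncated by arbitrary norms appear in \cite{CGTW}. Martingale cotype is known to govern vector-valued Littlewood--Paley inequalities \cite{MTX} and Dorronsoro's theorem \cite{HN}, and these results suggest the exponent in Theorem \ref{t:A}.
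\end{remark}

\subsection{Outline of the proof}
In Section \ref{s:rect} we regard $t\mapsto C_\mu(x,t)$, over one octave, as an element of $L^q$. The kernel then becomes H\"older continuous, and the $T1$ argument for square functions \cite{Se} applies. The action on constants is estimated line by line, and the sharp cutoff costs only a maximal function in $t$. Section \ref{s:ur} deduces the Carleson estimate. Section \ref{s:sharp} turns a martingale into a Lipschitz graph to prove that cotype is necessary.

Section \ref{s:sym} studies measures with vanishing coefficient, through a version of the expansion of Mattila and Preiss \cite{MP} (see also \cite{JNT}). That expansion uses smoothness of the norm. We replace smoothness by convexity, which gives flatness at some locations, and then show that flatness passes to smaller scales. Theorem \ref{t:B} follows in Section \ref{s:B} from the flatness criteria of \cite{Ba,BHS}. Section \ref{s:C} proves Theorem \ref{t:C} with the help of the Reifenberg theorem of \cite{ENV}.

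\section{Preliminaries}

\subsection{Notation}
Banach spaces are real, and the ambient space $X$ has dimension at least $n$. Measures are Borel, finite on bounded sets and carried by a separable set, so we may take $X$ separable. Balls are open, $\|\nu\|$ is the total mass of $\nu$, and $|F|$ is Lebesgue measure. A \emph{dyadic} number is one of the form $2^k$, $k\in\Z$. We write $a\lesssim b$ for $a\le cb$; the dependence of $c$ is specified in each section.

We use the following standard facts. A Lipschitz map from a subset of $\R^n$ to $X$ extends to $\R^n$, with a loss depending only on $n$. An $n$-dimensional subspace of $X$ is the range of a projection of norm at most $n$, and has a Euclidean norm with $\|w\|\le|w|\le\sqrt n\|w\|$. If $\theta^*\ge a$ (respectively $\theta^*\le a$) on a Borel set $G$, then $\mu(G)\gtrsim_n a\hn(G)$ (respectively $\mu(G)\lesssim_n a\hn(G)$) \cite[2.10.19]{Fe}. The Lebesgue density theorem holds for $\mu$ if $0<\theta_*\le\theta^*<\infty$ almost everywhere \cite[Section 2]{Ba}.

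\subsection{Martingale cotype}
The space $X$ has \emph{martingale cotype $q$}, with constant $\mathfrak m$, if all finite $X$-valued martingales $(W_k)_{k=0}^N$ with $W_0=0$ satisfy
\begin{equation}\label{e:cotype}
\sum_k\E\|W_k-W_{k-1}\|^q\le\mathfrak m^q\,\E\|W_N\|^q .
\end{equation}
A \emph{Walsh--Paley martingale} has the form $W_k=\sum_{j\le k}\varepsilon_jv_j$, where the $\varepsilon_j$ are independent symmetric signs and $v_j$ is a function of $\varepsilon_1,\dots,\varepsilon_{j-1}$. By Pisier's theorem \cite{Pi}, for $q\ge2$ it suffices to test \eqref{e:cotype} on these, and the property is equivalent to having an equivalent norm with modulus of convexity of power type $q$. Hilbert spaces have martingale cotype $2$ with $\mathfrak m=1$.

\subsection{Cubes and bi-Lipschitz pieces}
The support of an $M$-regular measure has a system of cubes \cite{Ch}. These are nested partitions, up to null sets, and a cube $Q$ of the $j$-th partition has side $\ell(Q)=\delta_0^j$. It has diameter $\lesssim\ell(Q)$ and contains the part of $\spt\mu$ in some ball of radius $\gtrsim\ell(Q)$ centered on $Q$. The constants, including $\delta_0<1$, depend only on $n$ and $M$.

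\begin{theorem}[{\cite[Theorem 1.1]{Sc}}]\label{t:schul}
Let $f:[0,1]^n\to X$ be $1$-Lipschitz and $0<\eps<1$. There are at most $N(n,\eps)$ sets, on each of which $\|f(u)-f(v)\|\ge\eps|u-v|$, such that the image of the rest of the cube has $n$-dimensional Hausdorff content $\lesssim_n\eps$.
\end{theorem}

\subsection{The intrinsic square function}
Let $0<\alpha\le1$. Let $\mathcal C_\alpha$ consist of the functions $\phi$ on $\R^n$ with support in the closed unit ball, mean zero, and $|\phi(u)-\phi(v)|\le|u-v|^\alpha$. Put $\phi_s=s^{-n}\phi(\cdot/s)$ and
\[
G_\alpha\nu(u):=\Big(\sum_{s\text{ dyadic}}\ \sup_{\phi\in\mathcal C_\alpha}|\phi_s*\nu(u)|^2\Big)^{1/2}.
\]
Wilson \cite{Wi} proved the weak type estimate
\begin{equation}\label{e:wilson}
|\{G_\alpha\nu>\lambda\}|\lesssim_{n,\alpha}\|\nu\|/\lambda
\end{equation}
for integrable functions. It extends to finite measures by mollification and Fatou's lemma.

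\subsection{The $\beta$ numbers}
For a closed set $E\subset X$ and $z\in E$, let
\begin{align*}
\beta(z,t)&:=t^{-1}\inf_L\sup_{x\in E\cap B(z,t)}\dist(x,L),\\
b\beta(z,t)&:=t^{-1}\inf_L\max\Big\{\sup_{x\in E\cap B(z,t)}\dist(x,L),\ \sup_{x\in L\cap B(z,t)}\dist(x,E)\Big\},
\end{align*}
where $L$ runs over the affine $n$-planes through $z$. If $x,z\in E$ and $B(x,r)\subset B(z,t)$, then
\begin{equation}\label{e:betamon}
r\beta(x,r)\le2t\beta(z,t).
\end{equation}
The Gromov--Hausdorff distance from $E\cap B(z,t)$ to a ball of radius $t$ in some $n$-dimensional normed space is $\lesssim t\,b\beta(z,t)$. So the next statement is a special case of \cite[Theorem 1.1]{Ba} and \cite[Theorem A]{BHS}.

\begin{theorem}\label{t:flat}
\begin{enumerate}
\item Suppose that $\hn(E)<\infty$, and that at $\hn$-almost every $z\in E$ the measure $\hn|_E$ has positive lower density and $b\beta(z,t)\to0$ as $t\to0$. Then $\hn|_E$ is $n$-rectifiable.
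\item Let $\mu$ be regular with support $E$. If $\one_{\{b\beta(z,t)>\eta\}}\,d\mu(z)\dt$ is a Carleson measure for every $\eta>0$, then $\mu$ is UR.
\end{enumerate}
\end{theorem}

For a measure $\nu$, let $\beta_{\nu,2}(z,t)^2:=t^{-n-2}\inf_L\int_{B(z,t)}\dist(y,L)^2\,d\nu(y)$, the infimum now being over all affine $n$-planes.

\begin{theorem}[{\cite[Theorem 2.1]{ENV}}]\label{t:env}
Let $\nu$ be a finite measure on a Hilbert space, carried by $S\subset B(0,1)$. Suppose that for each $z\in S$ there is $r_z\in(0,1)$ with $\int_{r_z}^2\beta_{\nu,2}(z,t)^2\dt\le\kappa$. Then there is $S'\subset S$ with
\[
\nu\Big(S\setminus\bigcup_{z\in S'}B(z,r_z)\Big)\lesssim_n\kappa,\qquad\sum_{z\in S'}r_z^n\lesssim_n1 .
\]
\end{theorem}

\subsection{Preliminaries on $C_\mu$ and its averages}
Let $\varphi(s)=(1-s^2)_+^2$ and $\psi=-\varphi'$ for $s\ge0$. Then $0\le\psi(s)\le\min(2,4s)$, and $\psi$ is $8$-Lipschitz. Set
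\begin{gather*}
m(x,t):=\int\varphi\Big(\frac{\|y-x\|}t\Big)d\mu(y),\qquad V(x,t):=\int(y-x)\,\varphi\Big(\frac{\|y-x\|}t\Big)d\mu(y),\\
\gamma(x,t):=\int_0^1\tau^{n+1}\|C_\mu(x,\tau t)\|\,d\tau=t^{-n-2}\int_0^t\Big\|\int_{B(x,s)}(x-y)\,d\mu(y)\Big\|\,ds .
\end{gather*}
The function $t^{n+2}\gamma(x,t)$ is nondecreasing in $t$. We also have
\begin{gather}
\|V(x,t)\|\le2t^{n+1}\gamma(x,t),\qquad\int_0^R\gamma(x,t)^q\,\dt\le\int_0^R\|C_\mu(x,t)\|^q\,\dt,\label{e:g1}\\
|\gamma(x,t)-\gamma(z,t)|\le2\,\frac{\|x-z\|}{t}\,\frac{\mu(B(z,2t))}{t^n}\qquad\text{if }\|x-z\|\le t.\label{e:g2}
\end{gather}
The first inequality follows from $\varphi(s)=\int_s^1\psi$ for $s\le1$, and the second from Minkowski's inequality. For the third, note that for each $y$ the indicators of $\|x-y\|<s$ and $\|z-y\|<s$ differ on an interval of $s$ of length at most $\|x-z\|$. In particular, $S_q\mu(x)<\infty$ implies that $\gamma(x,t)\to0$ as $t\to0$.

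\section{Rectifiability implies finiteness of the square function}\label{s:rect}

In this section and the next, $X$ has martingale cotype $q\ge2$, the map $K:X\to Y$ is odd and $1$-Lipschitz, and $\alpha=1/q$. Implicit constants depend only on $n,q,\mathfrak m$ and the constants in the statement being proved.

\begin{proposition}\label{p:weak}
Let $f:\R^n\to X$ be $1$-Lipschitz. Let $F\subset B^n(0,1)$ be compact, with $|u-v|\le\Lambda\|f(u)-f(v)\|$ for $u,v\in F$, where $\Lambda\ge1$. For every measure $\nu$ on $X$ with $\|\nu\|\le1$ and every $\lambda\ge1$,
\[
|\{u\in F:S^K_q\nu(f(u))>\lambda\}|\lesssim\lambda^{-1/2}.
\]
\end{proposition}

This gives (a)$\Rightarrow$(b) in Theorem \ref{t:A}. Indeed, by Theorem \ref{t:schul} a rectifiable measure $\mu$ is carried by countably many sets $f(F)$ of this kind. Also $f$ maps Lebesgue null sets to $\hn$-null sets, hence to $\mu$-null sets.

\subsection{Two estimates on the line}
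Fix a dyadic number $A\ge2$. For a $1$-Lipschitz map $g:\R\to X$, put
\[
\omega_g(u,s)^q:=\inf_{\|a\|\le1}s^{-q-1}\int_{-s}^s\|g(u+r)-g(u)-ra\|^q\,dr .
\]
The first lemma is a one-dimensional Dorronsoro estimate; compare \cite{HN}.

\begin{lemma}\label{l:dor}
We have $\int_{-1}^1\sum_{2^k\le A}\omega_g(u,2^k)^q\,du\lesssim_A1$.
\end{lemma}

\begin{proof}
Consider the two dyadic grids with intervals $2^j([0,1)+i+(-1)^j\tau)$, where $\tau\in\{0,1/3\}$. For either grid, let $g_j$ be the piecewise affine interpolant of $g$ at the endpoints of the intervals of length $2^j$. On a grid interval $I$ of length $8A$, the derivatives $g_j'$ form a martingale as $j$ decreases, bounded by $1$. Since $g_{i-1}-g_i$ vanishes at the endpoints of length-$2^i$ intervals,
\[
2^{-j}\|g-g_j\|_{L^q(I)}\le\sum_{i\le j}2^{i-j}\|g'_{i-1}-g'_i\|_{L^q(I)} .
\]
By Young's inequality and \eqref{e:cotype}, $\sum_{2^j\le8A}2^{-jq}\|g-g_j\|^q_{L^q(I)}\lesssim|I|$.

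Each interval $[u-2^k,u+2^k]$ lies in an interval of length $2^{k+3}$ of one of the grids. For that grid, taking $a=g'_{k+3}(u)$ gives
\[
\omega_g(u,2^k)^q\lesssim2^{-kq}\Big(\|(g-g_{k+3})(u)\|^q+2^{-k}\int_{u-2^k}^{u+2^k}\|g-g_{k+3}\|^q\Big).
\]
Integrate in $u$, and sum over $k$ and the two grids.
\end{proof}

\begin{lemma}\label{l:cut}
Suppose $g(0)=0$. Let $w$ be an even function with $|w|\le1$ and support in $[-A,A]$. Then
\[
\Big(\int_1^2\Big\|\int K(g(r))\,\one_{\{\|g(r)\|<t\}}\,w(r)\,dr\Big\|^qdt\Big)^{1/q}\lesssim_A\omega_g(0,A).
\]
\end{lemma}

\begin{proof}
Fix $a$ with $\|a\|\le1$, and let $e(r)=\|g(r)-ra\|$ and $\rho(r)=|r|\|a\|$. The inner integral vanishes if $g(r)$ is replaced by $ra$, because $K$ is odd. Hence its norm is at most
\[
\int_{-A}^Ae(r)\,dr+A\int_{-A}^A\one_{\{|t-\rho(r)|\le e(r)\}}\,dr .
\]
The first term is $\lesssim_A\|e\|_{L^q[-A,A]}$. For the second, let $h\ge0$ be supported in $[1,2]$ with $\|h\|_{q'}=1$, and let $\mathcal M$ be the centered maximal operator. Then
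\[
\int h(t)\int_{-A}^A\one_{\{|t-\rho(r)|\le e(r)\}}\,dr\,dt\le2\int_{-A}^Ae(r)\,\mathcal Mh(\rho(r))\,dr .
\]
If $\|a\|\ge1/(2A)$, the maximal theorem gives $\|\mathcal Mh\circ\rho\|_{q'}\lesssim_A1$. Otherwise $\rho\le1/2$ on $[-A,A]$, and there $\mathcal Mh\circ\rho\le\|h\|_1\le1$. In both cases the last integral is $\lesssim_A\|e\|_{L^q[-A,A]}$. Take the supremum over $h$ and the infimum over $a$.
\end{proof}

\subsection{The kernel}
Let $Z=L^q([1,2];Y)$. For $s>0$ define $\kappa_s:X\to Z$ by
\[
\kappa_s(z)(\tau):=s^{-1}K(z)\,\one_{\{\|z\|<\tau s\}} .
\]
Then $\kappa_s(z)=0$ for $\|z\|\ge2s$, and
\begin{gather}
\|\kappa_s(z)\|_Z\le2,\qquad\|\kappa_s(z)-\kappa_s(z')\|_Z\lesssim(\|z-z'\|/s)^\alpha,\label{e:holder}\\
\int_s^{2s}\|C^K_\nu(x,t)\|^q\,\dt\le\Big\|s^{-n}\int\kappa_s(x-y)\,d\nu(y)\Big\|_Z^q.\label{e:octave}
\end{gather}

Take a dyadic $A\in[8\Lambda,16\Lambda)$. Take a radial $1$-Lipschitz function $\chi:\R^n\to[0,1]$ which equals $1$ on $B^n(0,4\Lambda)$ and is supported in $B^n(0,A)$. For dyadic $s\le1$ put
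\begin{gather*}
k_s(u,v):=s^{-n}\kappa_s(f(u)-f(v))\,\chi\Big(\frac{u-v}s\Big),\qquad\Theta_s(u):=\int k_s(u,v)\,dv,\\
k_s^0(u,v):=k_s(u,v)-\Theta_s(u)\,\tilde\chi_s(u-v),\qquad\tilde\chi:=\chi\Big/\!\int\chi .
\end{gather*}
By \eqref{e:holder}, for each $\zeta$ in the unit ball of $Z^*$ the function $v\mapsto\zeta(k^0_s(u,v))$ is a bounded multiple of $\phi_{As}(u-v)$ for some $\phi\in\mathcal C_\alpha$. As $q\ge2$, every finite measure $\sigma$ on $\R^n$ therefore satisfies
\begin{equation}\label{e:k0}
\Big(\sum_s\Big\|\int k_s^0(u,v)\,d\sigma(v)\Big\|_Z^q\Big)^{1/q}\lesssim G_\alpha\sigma(u).
\end{equation}
In polar coordinates,
\[
\Theta_s(u)=\frac12\int_{\mathbb S^{n-1}}\int_\R\kappa_s\big(f(u)-f(u+sr\vartheta)\big)\,\chi(r\vartheta)\,|r|^{n-1}\,dr\,d\vartheta .
\]
Lemma \ref{l:cut}, applied with the kernel $K(s\,\cdot)/s$, bounds the inner integral by a multiple of $\omega_g(0,As)$, where $g(r)=f(u+r\vartheta)$. Lemma \ref{l:dor} on each line parallel to $\vartheta$ then gives
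\begin{equation}\label{e:Theta}
\Theta:=\Big(\sum_s\|\Theta_s\|_Z^q\Big)^{1/q}\quad\text{satisfies}\quad\int_{B^n(0,1)}\Theta^q\lesssim1 .
\end{equation}

\subsection{Proof of Proposition \ref{p:weak}}
For $y\in X$ let $d=d(y)=\dist(y,f(F))$. Choose, in a Borel way, $p=p(y)\in F$ with $\|y-f(p)\|=d$. Let $\sigma_y$ be normalised Lebesgue measure on $B^n(p,d)$, or $\delta_p$ if $d=0$. Put
\[
\sigma:=\int\sigma_y\,d\nu(y),\qquad\sigma^s:=\int_{\{d\le2s\}}\sigma_y\,d\nu(y)\le\sigma .
\]
Let $u\in F$. If $\kappa_s(f(u)-y)\ne0$, then $d<2s$ and $|u-p|<4\Lambda s$, so that $\chi((u-p)/s)=1$. Consequently
\begin{equation}\label{e:split}
s^{-n}\!\int\kappa_s(f(u)-y)\,d\nu(y)=\Theta_s(u)\,\tilde\chi_s*\sigma^s(u)+\int k_s^0(u,v)\,d\sigma(v)+\int D_s(u,y)\,d\nu(y),
\end{equation}
where
\[
D_s(u,y):=\begin{cases}s^{-n}\kappa_s(f(u)-y)\,\chi(\frac{u-p}s)-\int k_s(u,v)\,d\sigma_y(v),&d\le2s,\\[2pt]-\int k_s^0(u,v)\,d\sigma_y(v),&d>2s.\end{cases}
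\]

If $d\le2s$, then $\|y-f(v)\|\le2d$ on the support of $\sigma_y$. So \eqref{e:holder} gives $\|D_s\|_Z\lesssim s^{-n}(d/s)^\alpha$, and $D_s=0$ unless $|u-p|\le(A+2)s$. If $d>2s$, then $\|D_s\|_Z\lesssim d^{-n}$. In this case, since $k^0_s(u,\cdot)$ has mean zero, $D_s=0$ unless $\big||u-p|-d\big|\le As$. Hence, uniformly in $y$,
\[
\sum_s\int\|D_s(u,y)\|_Z\,du\lesssim\sum_{s\ge d/2}(d/s)^\alpha+\sum_{s<d/2}s/d\lesssim1 .
\]
Thus $H(u):=\sum_s\int\|D_s(u,y)\|_Z\,d\nu(y)$ has $\|H\|_1\lesssim1$.

The scales $t\ge2$ contribute $O(1)$ to $S^K_q\nu$. By \eqref{e:octave}, \eqref{e:k0} and \eqref{e:split}, for $u\in F$,
\[
S^K_q\nu(f(u))\lesssim1+\Theta(u)\,\mathcal M\sigma(u)+G_\alpha\sigma(u)+H(u).
\]
Since $\|\sigma\|\le1$, the proposition follows from \eqref{e:Theta}, \eqref{e:wilson} and the weak type of $\mathcal M$. \qed

\section{Uniform rectifiability implies a Carleson condition}\label{s:ur}

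The following proposition gives (a)$\Rightarrow$(c) in Theorem \ref{t:A}, since a ball of radius $r$ meets boundedly many cubes of side comparable to $r$.

\begin{proposition}
If $\mu$ is UR, then $\int_R\int_0^{\ell(R)}\|C^K_\mu(x,t)\|^q\,\dt\,d\mu(x)\lesssim\mu(R)$ for every cube $R$.
\end{proposition}

\begin{proof}
We first find $G\subset R$ with
\begin{equation}\label{e:bigpiece}
\mu(G)\ge c\mu(R),\qquad\int_0^{\ell(R)}\|C^K_\mu(x,t)\|^q\,\dt\lesssim1\quad\text{for }x\in G .
\end{equation}
Rescale so that $\ell(R)=1$. Apply the definition of UR in a ball contained in $R$, and then Theorem \ref{t:schul}. After dilating and subdividing the domain, we get $f$ and $F$ as in Proposition \ref{p:weak}, with $\Lambda\lesssim1$, $f(F)\subset R$ and $\mu(f(F))\gtrsim1$. By regularity, $\mu(f(F'))\lesssim|F'|$ for $F'\subset F$. Now \eqref{e:bigpiece} follows from Proposition \ref{p:weak}, with $\lambda$ large and $\nu$ the normalised restriction of $\mu$ to the $1$-neighbourhood of $R$.

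Next, if $x,x'\in\spt\mu$ and $\|x-x'\|\lesssim r$, then \eqref{e:holder} and regularity give
\begin{equation}\label{e:move}
\Big(\int_r^\infty\|C^K_\mu(x,t)-C^K_\mu(x',t)\|^q\,\dt\Big)^{1/q}\lesssim\sum_{s\ge r/2\text{ dyadic}}(r/s)^\alpha\lesssim1 .
\end{equation}

We finish with a John--Nirenberg argument, as in \cite{DS2}. Fix $\eps>0$. Let $N_\eps$ be the supremum of $\mu(R)^{-1}\int_R\int_\eps^{\ell(R)}\|C^K_\mu\|^q\dt\,d\mu$ over the cubes with $\eps<\ell(R)<1/\eps$. It is finite because $C^K_\mu$ is bounded. Given $R$, let $Q_j$ be its maximal subcubes disjoint from $G$. By \eqref{e:bigpiece} and \eqref{e:move}, the integral over $\ell(Q_j)<t<\ell(R)$ is bounded for $x\in Q_j$. Almost every other $x\in R$ lies in $\overline G$, and there the integral over $0<t<\ell(R)$ is bounded. As $\sum_j\mu(Q_j)\le(1-c)\mu(R)$, we obtain $N_\eps\le O(1)+(1-c)N_\eps$. Let $\eps\to0$.
\end{proof}

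\section{Sharpness}\label{s:sharp}

The next proposition completes the proof of Theorem \ref{t:A}. It contradicts (c), and the restriction of its measure to a ball contradicts (b).

\begin{proposition}\label{p:nec}
If $X$ does not have martingale cotype $q$, there is a UR measure $\mu$ on $X$, supported on a Lipschitz graph, such that $\int_0^1\|C_\mu(x,t)\|^q\dt=\infty$ for $\mu$-almost every $x$.
\end{proposition}

\begin{lemma}\label{l:mart}
Suppose that no inequality \eqref{e:cotype} holds for the Walsh--Paley martingales in a space $X_0$. Then one of them satisfies $\sup_k\|W_k\|\le1$ and $\sum_k\|v_k\|^q=\infty$ almost surely.
\end{lemma}

\begin{proof}
Write $s(W)=(\sum\|v_k\|^q)^{1/q}$ and $W^*=\sup\|W_k\|$. Let $p(N)$ be the supremum of $\PP(s(W)>N)$ over the finite Walsh--Paley martingales with $W^*\le1$.

Suppose $\inf p>0$. Choose such martingales $W^{(j)}$ with $\PP(s(W^{(j)})>2^j)\ge\frac12\inf p$, and concatenate independent copies of $2^{-j}W^{(j)}$, $j\ge1$. By the second Borel--Cantelli lemma, the result has the required properties.

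Suppose instead that $p(N)\to0$. We use Burkholder's good-$\lambda$ argument \cite{Bu}. Let $W$ be any finite Walsh--Paley martingale, $\lambda>0$ and $\delta\le1/4$. Let $\sigma$ be the first $k$ with $\sum_{j\le k}\|v_j\|^q>\lambda^q$. Let $\tau$ be the first $k\ge0$ with $\|W_k\|>\delta\lambda$ or $\|v_{k+1}\|>2\delta\lambda$. Conditionally on the signs up to time $\sigma$, the process $\tilde W_k=W_{k\wedge\tau}-W_{k\wedge\tau\wedge\sigma}$ is a Walsh--Paley martingale bounded by $6\delta\lambda$. If $s(W)>2\lambda$ and $W^*\le\delta\lambda$, then $\tau=\infty$ and $s(\tilde W)>\lambda/2$. Hence
\[
\PP(s(W)>2\lambda,\ W^*\le\delta\lambda)\le p\big(\tfrac1{12\delta}\big)\,\PP(s(W)>\lambda).
\]
For small $\delta$ this integrates to $\E\,s(W)^q\lesssim\E(W^*)^q$. Doob's inequality then gives \eqref{e:cotype}, a contradiction.
\end{proof}

In both constructions below, $\ell_k$ is a rapidly decreasing sequence, and each $\ell_k/\ell_{k+1}$ is an even integer. We put $h_k(u)=\dist(u,\ell_k\Z)$ and $\varepsilon_k=h_k'$. These are independent symmetric signs on $[0,1]$ if $1/\ell_1$ is an integer.

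\begin{proof}[Proof of Proposition \ref{p:nec}]
Split $X=\R^n\oplus X_0$. Then $X_0$ also fails to have martingale cotype $q$, so Lemma \ref{l:mart} applies. Realise its martingale with the signs $\varepsilon_k$, taking $\ell_1=1$. Then $v_k$ is constant on each interval of the grid $\ell_k\Z$. The continuous maps $g_k=\sum_{j\le k}h_jv_j$ satisfy $g_k'=W_k$. So they converge to a $1$-Lipschitz map $g:\R\to X_0$, and $\|g-g_k\|_\infty\lesssim\ell_{k+1}$.

Let $f(u)=u+g(u_1)$ for $u\in\R^n$, and let $\mu$ be the image of Lebesgue measure under $f$. The map $f$ is $\Lambda$-bi-Lipschitz, with $\Lambda$ depending only on the splitting, so $\mu$ is UR. The constants below depend only on $n$ and the splitting.

Let $I$ be an interval of the grid $\ell_k\Z$, with midpoint $c$. Take $\zeta\in X_0^*$ with $\|\zeta\|=1$ and $\zeta(v_k)=\|v_k\|$ on $I$. The functional $\lambda(u+x)=\zeta(x-u_1W_{k-1}|_I)$ on $\R^n\oplus X_0$ has norm $\lesssim1$, and for $u_1\in I$,
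\[
\lambda(f(u))=\text{const}-|u_1-c|\,\|v_k\|+O(\ell_{k+1}).
\]
Let $N\ge4$ be even, $|u_1-c|\le\ell_k/N$ and $\ell_k/(8\Lambda)\le t\le\ell_k/(4\Lambda)$. The set $U=f^{-1}(B(f(u),t))$ contains $B^n(u,\ell_k/(8\Lambda^2))$ and lies in $B^n(u,\ell_k/4)$. Therefore
\begin{align*}
\lambda\big(C_\mu(f(u),t)\big)&=t^{-n-1}\int_U\big[(|u_1'-c|-|u_1-c|)\|v_k\|+O(\ell_{k+1})\big]\,du'\\
&\ge(c_1-c_2/N)\|v_k\|-c_2\,\ell_{k+1}/\ell_k .
\end{align*}
Fix $N\ge2c_2/c_1$. Each $v_k$ takes finitely many values. So we may choose $\ell_k/\ell_{k+1}$ to be a multiple of $N$ so large that $\|C_\mu(f(u),t)\|\gtrsim\|v_k\|$ for all these $u$ and $t$.

Let $A_k$ be the set of points within $\ell_k/N$ of a midpoint $c$. We have shown that
\[
\int_0^{1/(4\Lambda)}\|C_\mu(f(u),t)\|^q\,\dt\gtrsim\sum_k\|v_k(u_1)\|^q\,\one_{A_k}(u_1).
\]
The $k$-th term is bounded, and measurable with respect to the grid $\ell_{k+1}\Z$. Its conditional expectation on the grid $\ell_k\Z$ is $(2/N)\|v_k\|^q$. By L\'evy's conditional Borel--Cantelli lemma, the series diverges almost everywhere.
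\end{proof}

\begin{remark}\label{r:small}
For $1<q<2$, inequality \eqref{e:cotype} fails for the simple random walk in $\R$. So the same construction works in every space of dimension greater than $n$. Since $C_\mu$ is bounded, it also rules out $q\le1$.
\end{remark}

\begin{proposition}\label{p:density}
Let $n=1$. There is a nonzero finite measure $\mu$ on the Euclidean plane such that, $\mu$-almost everywhere, $0=\theta_*<\theta^*<\infty$ and $S_q\mu<\infty$ for all $q>2$. In particular $\mu$ is not rectifiable.
\end{proposition}

\begin{proof}
Work in $\mathbb C$. Let $a_k=1/(10\sqrt k)$, $\ell_0=1$, and $f_0(u)=2u$ on $[0,1]$. Define
\[
f_k=f_{k-1}+a_k\omega_kW_{k-1}h_k,\qquad W_k=f_k'=W_{k-1}(1+\varepsilon_ka_k\omega_k),
\]
where $\omega_k\in\{0,1,i\}$ is constant on each interval of the grid $\ell_k\Z$. We take $\omega_k=0$ on the intervals within $2^{-k}\ell_{k-1}$ of $\frac12\ell_{k-1}\Z$. Thus nothing changes near the vertices of $f_{k-1}$, and $f_k$ is injective if $\ell_k$ is small enough. Elsewhere we proceed in rounds. In round $j$ we use $\omega_k=i$ until $|W_k|>j+2$, and then $\omega_k=1$ until $|W_k|<2$.

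For almost every $u$ and all large $k$,
\begin{equation}\label{e:away}
\dist(u,\tfrac12\ell_k\Z)\ge\ell_k/k^2 ,
\end{equation}
and so $\omega_k(u)\neq0$ for large $k$. Also $\prod|1+ia_k|=\infty$, and $\prod(1+\varepsilon_ka_k)=0$ almost everywhere. Hence every round ends. This gives $|W_k|\ge1$, $\liminf|W_k|\le2$ and $\limsup|W_k|=\infty$ almost everywhere.

Let $\ell_k$ decrease so fast that $f=\lim f_k$ satisfies $\|f-f_k\|_\infty\le\ell_{k+1}^{3/4}$, and let $\mu$ be the image of Lebesgue measure under $f$. Put $\tau_k=(\ell_k\ell_{k+1})^{1/2}$. Fix $u$ as above, $k$ large and $\tau_k\le t\le\tau_{k-1}$. Since $f_{k-1}$ is injective and $\ell_k$ was chosen small after it, the preimages of $B(f(u),2t)$ under $f_{k-1}$, $f_k$ and $f$ lie in an interval centered at $u$ on which $f_{k-1}$ is affine. Call its slope $W$. On this interval $|f_k'-W|\le a_k|W|$ and $|f_k-f_{k-1}|\le a_k|W|\ell_k$. So $|f_k(u')-f_k(u)|$ increases at a rate comparable to $|W|$ as $u'$ moves away from $u$. It follows that $\mu(B(f(u),t))\sim t/|W|$, which proves the claims on densities.

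Consider the coefficient at $(f_k(u),t)$ of the image of Lebesgue measure under $f_k$. By \eqref{e:away} it vanishes if $t<|W|\ell_k/(2k^2)$. By comparison with $f_{k-1}$ it is $O(a_k\min(1,|W|\ell_k/t))$. It differs from $C_\mu(f(u),t)$ by $O(\ell_{k+1}^{3/4}/t)$. Therefore
\[
\int_{\tau_k}^{\tau_{k-1}}|C_\mu(f(u),t)|^q\,\dt\lesssim a_k^q\log k+2^{-k},
\]
which is summable for $q>2$.
\end{proof}

\section{Symmetric measures}\label{s:sym}

From now on the Banach space is arbitrary. Fix $M\ge1$; implicit constants in this section depend only on $n$ and $M$. The numbers $\beta$ and $b\beta$ refer to $E=\spt\mu$. We call $(z,t)\in E\times(0,\infty)$ \emph{$\eps$-good} if
\[
M^{-1}r^n\le\mu(B(x,r))\le Mr^n\quad\text{and}\quad\|V(x,r)\|\le\eps r^{n+1}
\]
for all $x\in E\cap B(z,t/\eps)$ and $\eps t\le r\le t/\eps$. We call $\mu$ \emph{symmetric} if it is $M$-regular and $V(x,r)=0$ for all $x\in E$ and $r>0$. Our aim is the following.

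\begin{proposition}\label{p:good}
There is $\rho=\rho(n,M)\le1/4$ such that, for every $0<\eta\le\rho^2$, there are $\eps>0$ and $N$ with these properties. For any measure on any Banach space, and any $\eps$-good pair $(z,t)$:
\begin{enumerate}
\item[(i)] there are $x_0\in E\cap B(z,t)$ and $1\le j\le N$ such that $\beta(x,\rho^jt)\le\eta$ for all $x\in E\cap B(x_0,\rho^jt)$;
\item[(ii)] if $\beta(z,t)\le\eta$, then $\beta(z,\rho t)\le\eta$;
\item[(iii)] if $\beta(z,t)\le\eps$, then $b\beta(z,\rho t)\le\eta$.
\end{enumerate}
\end{proposition}

\subsection{An expansion}
We work in a separable subspace containing the support and any plane under discussion. Choose functionals $\xi_y$ with $\|\xi_y\|\le1$ and $\xi_y(y)=\|y\|$, weak-$*$ Borel in $y$. This is possible because the dual ball is compact and metrisable. Set
\[
e(x,y):=\|y-x\|-\|y\|+\xi_y(x)\ge0,\qquad T_Rx:=\frac1R\int\psi\Big(\frac{\|y\|}R\Big)\,\xi_y(x)\,y\,d\mu(y).
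\]
Note that
\begin{equation}\label{e:trace}
\frac1R\int\psi\Big(\frac{\|y\|}R\Big)\|y\|\,d\mu(y)=R\,\partial_Rm(0,R).
\end{equation}

\begin{lemma}\label{l:exp}
For any measure $\mu$, any bounded operator $Q$ and $\|x\|\le R$,
\begin{multline*}
\|Q(m(x,R)x-T_Rx)\|\le\|Q(V(x,R)-V(0,R))\|\\
+\int_{B(0,2R)}\|Qy\|\Big(\psi\Big(\frac{\|y\|}R\Big)\frac{e(x,y)}R+\frac{4\|x\|^2}{R^2}\Big)\,d\mu(y).
\end{multline*}
\end{lemma}

\begin{proof}
By the definitions,
\[
m(x,R)x+V(x,R)-V(0,R)=\int y\Big[\varphi\Big(\frac{\|y-x\|}R\Big)-\varphi\Big(\frac{\|y\|}R\Big)\Big]d\mu(y).
\]
The bracket vanishes outside $B(0,2R)$. By Taylor's formula it equals $R^{-1}\psi(\|y\|/R)(\xi_y(x)-e(x,y))$, up to an error of at most $4\|x\|^2/R^2$.
\end{proof}

\subsection{Limits}
Let $\mu_i$ be measures on spaces $X_i$, with supports $E_i\ni0$, such that $(0,1)$ is $\eps_i$-good and $\eps_i\to0$. Fix a free ultrafilter $\U$. Let $X_\infty$ be the ultraproduct of the $X_i$, and $E_\infty$ the set of classes $[x_i]$ of bounded sequences $x_i\in E_i$.

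\begin{lemma}\label{l:limit}
There is a symmetric measure $\mu_\infty$ with support $E_\infty$ such that
\begin{equation}\label{e:conv}
\int g\,d\mu_\infty=\lim_\U\int g_i\,d\mu_i,\qquad g([x_i]):=\lim_\U g_i(x_i),
\end{equation}
whenever the real functions $g_i$ are uniformly Lipschitz with uniformly bounded supports. The same holds for functions of two variables. For $z=[z_i]\in E_\infty$ and $r<r'$,
\begin{equation}\label{e:betalim}
r\beta_\infty(z,r)\le\lim_\U r\beta_i(z_i,r)\le r'\beta_\infty(z,r'),\qquad\lim_\U r\,b\beta_i(z_i,r)\le r'\,b\beta_\infty(z,r').
\end{equation}
\end{lemma}

\begin{proof}
For fixed $R$ and $\delta$, the mass bounds give $\delta$-nets of $E_i\cap B(0,R)$ of bounded cardinality for large $i$. Ultraproducts are complete, so closed bounded subsets of $E_\infty$ are compact. If $g\le0$ on $E_\infty$, then $\lim_\U\sup_{E_i}g_i\le0$. So the right side of \eqref{e:conv} is a well defined positive functional of $g|_{E_\infty}$. These functions form an algebra containing all the bumps $(r-\|\cdot-x\|)_+$. The theorems of Stone--Weierstrass and Riesz provide $\mu_\infty$, and testing on bumps shows that it is $M$-regular with support $E_\infty$.

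Using Lipschitz partitions of unity attached to finite nets, \eqref{e:conv} extends to functions of two variables. It also extends to $X_i$-valued functions, with limits replaced by classes in $X_\infty$. Hence $V=0$ on $E_\infty$.

Finally, by Auerbach's lemma the $n$-planes through $z$ are exactly the ultraproducts of $n$-planes through $z_i$. Distances from points to sets pass to the limit, and \eqref{e:betalim} follows.
\end{proof}

\subsection{Flatness at some location}
In the next three lemmas $\mu$ is symmetric and $0\in E$.

\begin{lemma}\label{l:F1}
For every sequence $t_i\to0$ there are $z_i\in E\cap B(0,1/2)$ with $\liminf\beta(z_i,t_i)=0$.
\end{lemma}

\begin{proof}
For $z\in E$ and $r\le R$, define
\[
J(z,r,R):=\frac1{r^{n+1}R^n}\iint(\|y-x\|-\|y-z\|)\,\varphi\Big(\frac{\|x-z\|}r\Big)\varphi\Big(\frac{\|y-z\|}R\Big)d\mu(x)\,d\mu(y).
\]
For each $y$ the integral in $x$ is nonnegative, by Jensen's inequality and $V(z,r)=0$. Fix $y$ and integrate in both $x$ and $z$. Symmetrising in these variables gives
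\[
\frac12\iint(\|y-x\|-\|y-z\|)\Big[\varphi\Big(\frac{\|y-z\|}R\Big)-\varphi\Big(\frac{\|y-x\|}R\Big)\Big]\varphi\Big(\frac{\|x-z\|}r\Big)d\mu(x)\,d\mu(z)\lesssim\frac{r^2}R\,r^nR^n .
\]
Integrating over $y\in B(0,2)$, we get $\int_{B(0,1/2)}J(z,r,R)\,d\mu(z)\lesssim r/R$ for $r\le R\le1$. So we can choose $z_i\in E\cap B(0,1/2)$ with
\[
\sum_{k\ge1,\ 2^kt_i\le1}\ \sum_{j=1}^kk^{-3}2^{k-j}J(z_i,2^jt_i,2^kt_i)\lesssim1 .
\]
Rescale $\mu$ so that $(z_i,t_i)$ becomes $(0,1)$, and apply Lemma \ref{l:limit}. In the rest of the proof all quantities refer to the limit $\mu_\infty$. It satisfies $J(0,2^j,2^k)\lesssim k^32^{j-k}$. By \eqref{e:betalim}, it is enough to show that the linear span $X'$ of $E_\infty$ has dimension $n$.

Since $V(0,r)=0$, we may replace $\|y-x\|-\|y\|$ by $e(x,y)$ in $J(0,r,R)$. Therefore the nonnegative functions
\[
H_R(x):=R^{-n}\int_{B(0,R)}e(x,y)\,d\mu_\infty(y)
\]
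tend to $0$ in $L^1_{\rm loc}(\mu_\infty)$ as $R\to\infty$. They are uniformly Lipschitz, so they tend to $0$ at every $x\in E_\infty$. For such $x$ and large $R$, Lemma \ref{l:exp} gives
\[
\|m(x,R)x-T_Rx\|\lesssim R^nH_R(x)+R^{n-1}\|x\|^2 .
\]
Also $m(0,R)\sim R^n$ and $|m(x,R)-m(0,R)|\lesssim R^{n-1}\|x\|$. Thus $A_R:=T_R/m(0,R)$ converges pointwise to the identity on $X'$.

Let $F\subset X'$ be a subspace of finite dimension $d$. For large $R$ and all $x\in F$,
\[
\|x\|\le2\|A_Rx\|\le\int|\xi_y(x)|\,d\lambda(y),\qquad d\lambda(y):=\frac{2\psi(\|y\|/R)\|y\|}{R\,m(0,R)}\,d\mu_\infty(y),
\]
and $\|\lambda\|\lesssim1$. This bounds $d$ by a classical argument. John's theorem gives a Euclidean norm $|\cdot|\ge\|\cdot\|$ on $F$, vectors $u_l$ with $\|u_l\|=|u_l|=1$, and weights $c_l>0$ with $\sum c_l\,u_l\otimes u_l=I$. Then
\[
d=\sum c_l\|u_l\|^2\le\|\lambda\|\int\sum c_l\,\xi_y(u_l)^2\,d\lambda(y)\le\|\lambda\|^2 .
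\]
So $X'$ is finite dimensional, and we may take traces on it. By \eqref{e:trace},
\[
\frac{R\,\partial_Rm(0,R)}{m(0,R)}=\operatorname{tr}A_R\longrightarrow\dim X' .
\]
Since $m(0,R)\sim R^n$, this forces $\dim X'=n$.
\end{proof}

\subsection{Flatness passes to smaller scales}

\begin{lemma}\label{l:F2}
There is $c_1=c_1(n,M)$ such that, if $\beta(0,2)\le\eta\le1$ and $0<r\le1$, then $\beta(0,r)\le c_1\eta(r+\eta/r)$.
\end{lemma}

\begin{proof}
We may assume $\eta>0$. Take an $n$-dimensional subspace $L$ within distance $3\eta$ of each point of $E\cap B(0,2)$. Let $P$ be a projection onto $L$ with $\|P\|\le n$, and $Q=I-P$. Then $\|Qy\|\lesssim\eta$ on $E\cap B(0,2)$, and so $\|QT_1\|\lesssim\eta$.

Fix $x\in E\cap B(0,r)$ and put $v=Px$. We have
\[
e(x,y)\le e(x,y)+e(-x,y)=\|y+x\|+\|y-x\|-2\|y\|=:\Delta_x(y).
\]
For $y\in E\cap B(0,2)$ and $w\in L\cap B(y,4\eta)$ we have $\Delta_x(y)\le\Delta_v(w)+O(\eta)$. Average over these $w$ against Haar measure on $L$, normalised so that the unit ball has measure $1$. Then use $\mu(B(w,4\eta))\lesssim\eta^n$. With $\chi(w)=\varphi(\|w\|/7)$, we obtain
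\begin{align*}
\int_{B(0,2)}e(x,y)\,d\mu(y)&\lesssim\eta+\int_L\chi(w)\Delta_v(w)\,dw\\
&=\eta+\int_L(\chi(w)-\chi(w+v))(\|w+v\|-\|w\|)\,dw\lesssim\eta+r^2 .
\end{align*}
Lemma \ref{l:exp} now gives $\|m(x,1)Qx-QT_1x\|\lesssim\eta(\eta+r^2)$.

Let $A=T_1/m(0,1)$. We have $m(x,1)\sim1$, $|m(x,1)-m(0,1)|\lesssim r$, $\|QT_1x\|\lesssim\eta r$ and $\|QAQx\|\lesssim\eta^2$. Hence
\[
\|x-(I+QA)Px\|=\|Qx-QAPx\|\lesssim\eta(\eta+r^2).
\]
The subspace $(I+QA)L$ has dimension $n$ and does not depend on $x$.
\end{proof}

\begin{lemma}\label{l:F3}
If $\beta(0,1)=0$, then $b\beta(0,c_0)=0$, where $c_0=1/(4\sqrt n)$.
\end{lemma}

\begin{proof}
The set $E\cap B(0,1)$ lies in an $n$-dimensional subspace $L$. Give $L$ a Euclidean norm with $\|w\|\le|w|\le\sqrt n\|w\|$. Suppose that $w_0\in L\cap B(0,c_0)$ is not in $E$, and let $x$ be a Euclidean nearest point to $w_0$ in $E\cap L$. Then $\|x\|<1/2$. For $r<1/2$ and $y\in E\cap B(x,r)$,
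\[
l(y):=2\langle y-x,x-w_0\rangle\ge-|y-x|^2\ge-nr^2 .
\]
As $V(x,r)=0$, the function $l$ has mean zero for the weight $\varphi(\|y-x\|/r)\,d\mu(y)$. So the mean of $|l|$ is at most $2nr^2$. Therefore the slab $\{y\in L\cap B(x,r):|l(y)|\le4nr^2\}$ has measure $\gtrsim r^n$. But it can be covered by $O_{w_0}(r^{1-n})$ balls of radius $r^2$, so its measure is $O_{w_0}(r^{n+1})$. This is impossible for small $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:good}]
Let $\rho=\min(c_0/2,1/(20c_1))$ and fix $\eta\le\rho^2$. Suppose one of the statements fails along a sequence with $\eps_i\to0$ and $N_i\to\infty$. Normalise $(z,t)=(0,1)$ and pass to the limit by Lemma \ref{l:limit}. We use \eqref{e:betalim} in each case.

For (i), Lemma \ref{l:F1} gives $x_0=[x_{0,i}]\in E_\infty\cap B(0,1/2)$ and $j\ge1$ with $\beta_\infty(x_0,3\rho^j)<\eta/7$. Then $\beta_i(x_{0,i},2\rho^j)<\eta/4$ for $\U$-most $i$, and (i) holds for these $i$ by \eqref{e:betamon}.

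For (ii), we have $\beta_\infty(0,1)\le\eta$. Lemma \ref{l:F2}, rescaled by $1/2$ and applied with $r=4\rho$, gives $\beta_\infty(0,2\rho)\le5c_1\rho\eta$. So $\lim_\U\beta_i(0,\rho)\le\eta/2$.

For (iii), we have $\beta_\infty(0,1)=0$, and Lemma \ref{l:F3} gives $\lim_\U b\beta_i(0,\rho)=0$. Each case is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:B}}\label{s:B}

Given $M$, take $\rho$ from Proposition \ref{p:good}. Fix $\eta\le\rho^2$ and the corresponding $\eps$ and $N$. Put $t_k=\rho^k$ and
\[
B_k:=\{z\in E:(z,t_k)\text{ is not }\eps\text{-good}\},\qquad F_k:=\{z\in E:\beta(z,t_k)\le\eta\}.
\]
Constants may now depend on all these parameters.

\subsection{Uniform rectifiability}
Let $\mu$ be $M$-regular and satisfy \eqref{e:carl}. Call a sequence of sets $A_k\subset E$ \emph{Carleson} if $\sum_{t_k\le R}\mu(A_k\cap B(x,R))\lesssim R^n$ for all $x\in E$ and $R>0$.

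If $z\in B_k$, then by \eqref{e:g1} there are $x\in E\cap B(z,t_k/\eps)$ and $r\in[\eps t_k,t_k/\eps]$ with $\gamma(x,r)>\eps/2$. The monotonicity of $t^{n+2}\gamma$ and \eqref{e:g2} give
\[
\one_{B_k}(z)\lesssim t_k^{-n}\int_{B(z,2t_k/\eps)}\int_{t_k/\eps}^{2t_k/\eps}\gamma(x,t)^q\,\dt\,d\mu(x).
\]
So $(B_k)$ is Carleson, by Fubini's theorem, \eqref{e:g1} and \eqref{e:carl}.

Let $I_k=F_k\setminus F_{k-1}$. By (ii), $F_k\setminus F_{k+1}\subset B_k$. A point must leave the sets $F_k$ between two successive entries, so
\[
\sum_{k\ge k_0}\one_{I_k}\le1+\sum_{k\ge k_0}\one_{B_k}.
\]
Thus $(I_k)$ is Carleson.

Now suppose that $z\notin B_k$ and $\beta(z,t_k)>2\eta/\rho$. By \eqref{e:betamon}, no point of $B(z,2t_k)$ belongs to $F_{k-1}$. By (i), $F_{k+j}$ contains $E\cap B(x_0,t_{k+j})\subset B(z,2t_k)$ for some $1\le j\le N$. Every point of this ball therefore lies in one of $I_k,\dots,I_{k+N}$, and
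\[
1\lesssim t_k^{-n}\sum_{j=0}^N\mu(I_{k+j}\cap B(z,2t_k)).
\]
By Fubini's theorem, the sets $\{\beta(\cdot,t_k)>2\eta/\rho\}$ form a Carleson sequence.

Since $\rho$ does not depend on $\eta$, the sets $\{\beta(\cdot,t_k)>\eta'\}$ are Carleson for every $\eta'>0$. Taking $\eta'=\eps$ and using (iii), so are the sets $\{b\beta(\cdot,t_k)>\eta\}$. Finally $b\beta(z,t)\le\rho^{-1}b\beta(z,t_k)$ for $t_{k+1}\le t\le t_k$, and $\eta$ is arbitrarily small. Theorem \ref{t:flat}(2) shows that $\mu$ is UR.

\subsection{Rectifiability}
Let $\mu$ be as in Theorem \ref{t:B}(2). By Egorov's theorem, $\mu$ is carried by countably many compact sets $G$ of the following kind. For some $M$, all $x\in G$ and all $r$ below a fixed radius, $2M^{-1}r^n\le\mu(B(x,r))\le Mr^n$; and $\gamma(x,r)\to0$ uniformly on $G$ as $r\to0$. It suffices to show that $\mu'=\mu|_G$ is rectifiable. Use the notation above for $\mu'$ and $E=\spt\mu'$. Note that $\mu'$ is comparable to $\hn|_E$.

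At a density point $z$ of $G$ we have $\mu(B(z,r)\setminus G)=o(r^n)$. Hence, for every $\eps'>0$, the pair $(z,t)$ is $\eps'$-good for $\mu'$ when $t$ is small.

Fix $k_0$ and let $Z=E\setminus\bigcup_{k\ge k_0}F_k$. By (i), for almost every $z$ and all large $k$, we have $\mu'(B(z,2t_k)\setminus Z)\gtrsim t_k^n$. So $\mu'(Z)=0$ by the density theorem. Thus almost every $z$ lies in $F_k$ for arbitrarily large $k$, and by (ii) it lies in $F_k$ for all large $k$. As $\eta$ is arbitrary, $\beta(z,t)\to0$ almost everywhere. By (iii), $b\beta(z,t)\to0$ almost everywhere. Theorem \ref{t:flat}(1) completes the proof. \qed

\section{Proof of Theorem \ref{t:C}}\label{s:C}

In view of Theorems \ref{t:A} and \ref{t:B}(2), it remains to prove the following.

\begin{proposition}\label{p:hilb}
Let $\mu$ be a finite measure on a Hilbert space, with $0<\theta^*<\infty$ and $S_2\mu<\infty$ almost everywhere. Then $\theta_*>0$ almost everywhere.
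\end{proposition}

Suppose not. Then there are $M$ and a compact set $G$ of positive measure such that, for $z\in G$,
\[
\theta_*(z)=0,\qquad\theta^*(z)\ge1/M,\qquad S_2\mu(z)\le M,\qquad\mu(B(z,t))\le Mt^n\ \text{ for all }t>0 .
\]
In this section unmarked implicit constants depend only on $n$.

\subsection{Averaging the square function}
Put
\[
\Gamma(z,t)^2:=\gamma(z,t)^2+t^{-n}\int_{B(z,t)}\gamma(x,t)^2\,d\mu(x).
\]
Let $x$ be any point and $d=\dist(x,G)$. Comparing $x$ with a nearest point of $G$ by \eqref{e:g2}, and using \eqref{e:g1}, we get $\int_d^\infty\gamma(x,t)^2\dt\lesssim_M1$. Also $\mu(G\cap B(x,t))\le M(2t)^n\one_{\{t>d\}}$. By Fubini's theorem, $\int_G\int_0^\infty\Gamma^2\dt\,d\mu<\infty$. Moreover $\Gamma(z,t)\lesssim\Gamma(z,t')$ for $t\le t'\le2t$. So, after shrinking $G$, we may assume that
\begin{equation}\label{e:unif}
\sum_{k\ge0}\Gamma(z,2^{-k})^2\quad\text{converges uniformly for }z\in G .
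\end{equation}

\subsection{A decay estimate}
Let
\[
b(z,t)^2:=\min_{L}\frac1{\mu(B(z,t))}\int_{B(z,t)}\frac{\dist(y,L)^2}{t^2}\,d\mu(y)\le1,
\]
where $L$ runs over the $n$-planes through $z$.

\begin{lemma}\label{l:decay}
Let $A$ be large in terms of $n$, and let $\delta>0$. There is a dyadic $D=D(n,A,\delta,M)$ such that, if $z\in G$ and $\mu(B(z,t))\ge\delta t^n$, then
\[
b(z,t)\lesssim\sup_{2^j\ge A}2^{-j}b(z,2^jt)+c(n,A,\delta,M)\,\Gamma(z,Dt).
\]
\end{lemma}

\begin{proof}
Normalise $z=0$ and $t=1$. In the spirit of the domination arguments of \cite{JNT}, choose $R\ge A$ maximising $m(0,R)R^{-n-1/2}$ on $[A,\infty)$. Write $m=m(0,R)$. Since $m(0,A)\gtrsim\delta$ and $m\le MR^n$, we have $R\le D$ for a suitable $D$, and $m\gtrsim\delta$. Maximality gives
\[
R\,\partial_Rm(0,R)\le(n+\tfrac12)m,\qquad\mu(B(0,4R))\lesssim m(0,8R)\lesssim m .
\]
So for $|x|\le1$ we have $|m(x,R)-m|\lesssim m/R$, and in particular $m(x,R)\ge m/2$. Here $\xi_y=y/|y|$. The operator $T=T_R/m$ is therefore positive semidefinite, and by \eqref{e:trace} its trace is at most $n+\frac12$.

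For an $n$-dimensional subspace $L$, let $Q$ be the orthogonal projection onto $L^\perp$ and put
\[
a:=\frac1{Rm}\int_{B(0,2R)}|Qy|\,d\mu(y).
\]
Then $\|QT\|\le2a$ and $a\lesssim1$. Take $j$ with $2R\le2^j<4R$. We claim that $L$ can be chosen with
\begin{equation}\label{e:choice}
\|QTQ\|\le1-\frac1{2n+2},\qquad a\lesssim b(0,2^j).
\end{equation}
An optimal plane for $b(0,2^j)$ satisfies the second condition. If it has $a\le1/4$, it satisfies the first one too. Otherwise $b(0,2^j)\gtrsim1$, and the second condition holds for every $L$. We then take the span of $n$ leading eigenvectors of $T$, for which $\|QTQ\|\le(n+\frac12)/(n+1)$.

In Hilbert space $e(x,y)\le|x|^2/(2|y|)$, and so $\psi(|y|/R)\,e(x,y)/R\le2|x|^2/R^2$. Divide the inequality of Lemma \ref{l:exp} by $m(x,R)$. Replacing $T_R/m(x,R)$ by $T$ costs $O(a/R)$. Thus, for $|x|\le1$,
\[
|Q(I-T)x|\lesssim\frac aR+\frac{|V(x,R)|+|V(0,R)|}m .
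\]
By \eqref{e:choice}, $Q(I-T)$ maps $L^\perp$ onto itself, with inverse of norm at most $2n+2$. So its kernel $L'$ has dimension $n$, and $\dist(x,L')\lesssim|Q(I-T)x|$. By \eqref{e:g1} and monotonicity, $|V(x,R)|\lesssim_D\gamma(x,D)$. Take the $L^2$ average over $x\in B(0,1)$, a ball of measure at least $\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{p:hilb}}
Since $\theta^*\ge1/M$ on $G$, we have $\hn(G)<\infty$. Since $\mu(G)>0$, the measure $\mu|_G$ has positive upper density at some $z_0\in G$. So there is $c>0$ such that
\[
S:=G\cap B(z_0,t_0/4)\quad\text{satisfies}\quad\mu(S)\ge ct_0^n
\]
for arbitrarily small dyadic $t_0$. Fix $0<\delta<c$. For $z\in S$, let $r_z$ be the largest dyadic $t\le t_0$ with $\mu(B(z,t))<\delta t^n$. It exists because $\theta_*(z)=0$. Moreover $r_z\le t_0/4$, because $S\subset B(z,t_0/2)$.

Let $\Sigma$ be the finite sum of $b(z,t)^2$ over dyadic $t\in(r_z,t_0]$. Lemma \ref{l:decay} applies to each term. Since $b\le1$, we obtain
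\[
\Sigma\lesssim\sum_{2^j\ge A}4^{-j}(\Sigma+j)+c(n,A,\delta,M)^2\sum_{t\le Dt_0\text{ dyadic}}\Gamma(z,t)^2 .
\]
Choose $A$ large, and then $t_0$ small using \eqref{e:unif}. This gives $\Sigma\le\delta$ for all $z\in S$. As $\beta_{\mu|_S,2}^2\le Mb^2$ on $S$,
\[
\int_{r_z}^{t_0}\beta_{\mu|_S,2}(z,t)^2\,\dt\lesssim M\delta\qquad\text{for }z\in S .
\]
Apply Theorem \ref{t:env} to $\mu|_S$, rescaled from the ball $B(z_0,t_0/2)$. We get
\[
ct_0^n\le\mu(S)\lesssim M\delta\,t_0^n+\sum_{z\in S'}\mu(B(z,r_z))\lesssim(M+1)\,\delta\,t_0^n .
\]
The constant $c$ does not depend on $\delta$, so this is false for small $\delta$. \qed

\end{document}
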